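\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Weighing the duck: the canard window beyond M\"obius systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the width and the inner structure of the canard window for slow-fast systems on the 2-torus that need not reduce to a Riccati equation. We prove that the width is asymptotic to $C\omega e^{-S/\omega}$, with $C$ and $S$ given by quadratures. The action $S$ comes from a balance between the two branches of the slow curve, and for M\"obius systems it is the instanton action. Inside the window the rotation number converges to a universal profile. This profile is an arccosine for M\"obius systems. It is a complete devil's staircase whenever the rates of attraction and repulsion at the balance point differ. For an overdamped Josephson junction with a weak second harmonic, all fractional Shapiro steps therefore have the same exponential order, and asymptotically they fill the whole gap between two integer steps.
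\end{abstract}

\maketitle

\section{Introduction}

Exponentially small quantities are easiest to compute when a linear equation stands behind the problem, as it does for the widths of Bloch bands~\cite{Harrell}. Canards, the trajectories of a slow-fast system that stay near a repelling branch of the slow curve~\cite{Benoit,KS}, also live in exponentially thin parameter windows, but a linear equation is rarely available for them.

Alexandrov~\cite{Duck} exploited a case where it is available. A system on the torus with no harmonics of the fast phase beyond the first, called a M\"obius system, is equivalent to a periodic Schr\"odinger equation. Its canard window, the gap between two consecutive integer Arnold tongues, is a spectral band. WKB arguments, supported by numerics, then identify the logarithm of the window with an instanton action. The sequel~\cite{Noise} treats further M\"obius models. Both papers leave general nonlinear systems open.

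Here we remove the M\"obius assumption and prove two statements,
\begin{equation*}
\begin{gathered}
\text{canard window}\sim\text{explicit constant}\times\omega\,e^{-\text{balanced action}/\omega},\\
\text{rotation number in the window}\to\text{universal staircase}.
\end{gathered}
\end{equation*}
The first extends the instanton rule and adds the prefactor. The second has no counterpart for M\"obius systems, which lock only at integer rotation numbers~\cite{BKT}.

\subsection{Earlier hunts}

Guckenheimer and Ilyashenko~\cite{GI} found canard cycles on the torus. Schurov~\cite{Schurov} extended their result to generic systems with a convex slow curve and bounded the windows from above by an exponential with an unspecified rate. A bound of the same kind for the Josephson junction is in~\cite{KRS}, and a WKB study of that equation is in~\cite{GKB}. Glutsyuk~\cite{Glutsyuk} found the limit of the integer tongues near self-intersections of the slow curve, also without a Riccati structure.

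The closest work is by Schurov and Solodovnikov~\cite{SS}. They use a special orbit, the grand canard, and an entry-exit map for the jump times near it, to construct cycles of half-integer rotation number. Our balance time $\tau_*$ is the fixed point of their map, and $-\kappa$ below is its slope there. Their estimates give the logarithm of a multiplier up to an error $O(\omega^{\nu-1})$ with $\nu\le1/4$. We need, and prove, an error $o(1)$. Fractional Shapiro steps of a junction with two harmonics were computed in~\cite{TF} by perturbation theory, for weak drive or large bias.

\subsection{Lenses and wells}

We study the equation
\begin{equation}\label{eq:main}
\omega\frac{d\phi}{d\tau}=F(\phi,\tau,B),\qquad F_B>0,
\end{equation}
where $F$ is smooth and $2\pi$-periodic in $\phi$ and $\tau$. The rotation number $\rho(B)=\lim_{\tau\to\infty}\phi(\tau)/\tau$ is continuous and nondecreasing in $B$. We work near a value $B_*$ with the following property.

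\medskip\noindent\textbf{(H)} \emph{Each frozen field $F(\cdot,\tau,B_*)$ has at most two zeros on the circle, counted with multiplicity. Double zeros (folds) occur, and $F_\tau\ne0$ at each of them.}\medskip

This property persists for $B$ near $B_*$. The fold times cut the $\tau$-circle into alternating intervals, named as in~\cite{Duck}. Over a \emph{well} the frozen field has no zeros. Over a \emph{lens} it has an attracting zero $\phi^-(\tau)$ and a repelling zero $\phi^+(\tau)$, with $\phi^-<\phi^+<\phi^-+2\pi$ and rates
\begin{equation*}
\lambda_\pm(\tau)=\pm F_\phi(\phi^\pm(\tau),\tau)>0 .
\end{equation*}

Until Sec.~\ref{sec:many} there is one lens $(\tau_L,\tau_R)$ and one well $W=(\tau_R,\tau_L+2\pi)$. After the change $(\phi,B)\to(-\phi,-B)$, if necessary, $F>0$ over $W$. The two branches meet at the folds $(\phi_L,\tau_L)$ and $(\phi_R,\tau_R)$, where $F_{\phi\phi}/2$ takes values $a_L,a_R>0$.

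Section~\ref{sec:equip} defines the constants, and Sec.~\ref{sec:results} states the main theorems. They are proved in Sec.~\ref{sec:proof} and extended to several lenses in Sec.~\ref{sec:many}. Section~\ref{sec:JJ} treats the Josephson junction. The longer estimates are in the appendices.

\section{Hunting equipment}\label{sec:equip}

\subsection{Balanced action}

A unique time $\tau_*$ in the lens satisfies
\begin{equation}\label{eq:S}
\int_{\tau_L}^{\tau_*}\lambda_+\,d\tau=\int_{\tau_*}^{\tau_R}\lambda_-\,d\tau=:S .
\end{equation}
We call $S$ the \emph{balanced action} and put
\begin{equation*}
\kappa=\lambda_-(\tau_*)/\lambda_+(\tau_*).
\end{equation*}
For a M\"obius system $\lambda_+=\lambda_-$. Then $\kappa=1$, and $S$ is half of the integral over the lens, which is the action $S_{\rm inst}$ of~\cite{Duck}. We also need two amplitudes,
\begin{equation}\label{eq:G}
\begin{aligned}
G_+&=\frac{2\pi\lambda_+(\tau_*)}{a_L}\exp\Big(-\int_{\tau_L}^{\tau_*}\frac{F_{\phi\tau}(\phi^+,\tau)}{\lambda_+}\,d\tau\Big),\\
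G_-&=\frac{2\pi\lambda_-(\tau_*)}{a_R}\exp\Big(-\int_{\tau_*}^{\tau_R}\frac{F_{\phi\tau}(\phi^-,\tau)}{\lambda_-}\,d\tau\Big).
\end{aligned}
\end{equation}
The integrals converge because $\lambda_\pm$ vanish like square roots at the folds.

\subsection{Phase of the well}

Let $\chi(\tau)$ be the linear function on $W$ that runs from $\phi_R$ to $\phi_L$. The period of the frozen field, its angle variable and the time average are
\begin{equation*}
T=\oint\frac{d\phi}{F},\qquad
\theta(\phi,\tau)=\frac1T\int_{\chi(\tau)}^{\phi}\frac{d\phi'}{F},\qquad
\langle g\rangle=\frac1T\oint\frac{g\,d\phi}{F}.
\end{equation*}
The phase of the well, counted in turns, is
\begin{equation}\label{eq:Theta}
\Theta(B)=\frac{N(B)}{\omega}+\Gamma(B),\qquad
N=\int_W\frac{d\tau}{T},\qquad \Gamma=\int_W\langle\theta_\tau\rangle\,d\tau .
\end{equation}
The term $\Gamma$ is a geometric phase of the kind found in~\cite{KK}. It is finite and continuous in $B$ by Lemma~\ref{lem:well}. Since $1/T$ vanishes at the ends of $W$,
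\begin{equation}\label{eq:Nprime}
N'(B)=\int_W\Big\langle\frac{F_B}{FT}\Big\rangle d\tau>0 .
\end{equation}

\subsection{Limit map}

Freeze the field at the balance time, $f=F(\cdot,\tau_*)$. In this subsection $\phi^\pm$ and $\lambda_\pm$ are taken at $\tau_*$. The linearizing coordinates of $f$ at its zeros are
\begin{equation*}
\zeta_\pm(\phi)=(\phi-\phi^\pm)\exp\int_{\phi^\pm}^{\phi}\Big(\frac{\pm\lambda_\pm}{f(u)}-\frac1{u-\phi^\pm}\Big)du .
\end{equation*}
They satisfy $f\zeta_\pm'=\pm\lambda_\pm\zeta_\pm$. The chart $\zeta_+$ maps $(\phi^-,\phi^-+2\pi)$ onto $\mathbb R$, and $\zeta_-$ maps $(\phi^+-2\pi,\phi^+)$ onto $\mathbb R$. Regard both as functions on the circle. Then the product
\begin{equation}\label{eq:c}
|\zeta_+/G_+|^{\kappa}\,|\zeta_-/G_-|
\end{equation}
is constant on each of the two arcs between the zeros. Let $c_>$ be its value where $f>0$ and $c_<$ its value where $f<0$.

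For $\delta\in\mathbb R$ define a homeomorphism of the projective line by
\begin{equation}\label{eq:h}
h_\delta(x)=\begin{cases}\delta-c_>\,x^{-\kappa},&x>0,\\ \delta+c_<\,|x|^{-\kappa},&x<0,\end{cases}
\end{equation}
with $0\mapsto\infty\mapsto\delta$. Let $R(\delta)\in[0,1]$ be its rotation number, normalized as the frequency with which an orbit visits $[0,\infty)$. Up to a rescaling of $\delta$, the function $R$ depends only on $\kappa$ and $c_>/c_<$. Finally, put
\begin{equation}\label{eq:edges}
\delta_{\gtrless}=(1+\kappa)\big(c_{\gtrless}\,\kappa^{-\kappa}\big)^{1/(1+\kappa)} .
\end{equation}

\section{Size and shape of the window}\label{sec:results}

Below, $\kappa$, $c_\gtrless$, $\delta_\gtrless$ and $R$ are computed at $B_*$.

\begin{theorem}\label{thm:main}
Assume {\rm(H)} with one lens. Let $\omega\to0$, and let $n=n(\omega)$ be integers with $n\omega\to N(B_*)$. Then there are values $B_n\to B_*$ with $\Theta(B_n)=n+\frac12+o(1)$ such that, with
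\begin{equation*}
w=\frac{\omega\,e^{-S(B_n)/\omega}}{N'(B_*)},
\end{equation*}
the following statements hold.
\begin{enumerate}
\item[\rm(i)] $\rho(B_n+\delta w)-n\to R(\delta)$, uniformly for bounded $\delta$.
\item[\rm(ii)] The window $\{B:n<\rho(B)<n+1\}$ has length $(\delta_<+\delta_>+o(1))\,w$.
\item[\rm(iii)] For each rational $p/q\in(0,1)$, the step $\{B:\rho(B)=n+p/q\}$ has length $(|R^{-1}(p/q)|+o(1))\,w$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:stairs}
The function $R$ is continuous and nondecreasing, and it has the following properties.
\begin{enumerate}
\item[\rm(a)] $R=0$ exactly for $\delta\le-\delta_<$, and $R=1$ exactly for $\delta\ge\delta_>$.
\item[\rm(b)] If $\kappa=1$ and $c_<=c_>$, then $R=\pi^{-1}\arccos(-\delta/\delta_>)$ between these edges. In every other case, $|R^{-1}(p/q)|>0$ for all rationals $p/q\in(0,1)$.
\item[\rm(c)] If $\kappa\ne1$, then $R(\delta)$ is rational for almost every $\delta$.
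\end{enumerate}
\end{theorem}

So for $\kappa\ne1$ each fractional step occupies a definite share of the window. By (c), finitely many of these shares add up to a number as close to one as we like. Hence \emph{the quasiperiodic share of the window tends to zero as $\omega\to0$}. For a M\"obius system this share equals one at every $\omega$.

\section{Tracking the duck}\label{sec:proof}

\subsection{The grand canard}

Our reference orbit starts on the attracting branch at time $\tau_*$, crosses the well, and follows the repelling branch until $\tau_*+2\pi$. The next proposition is proved in Appendix~\ref{app:fold}.

\begin{proposition}\label{prop:grand}
In the setting of Theorem~\ref{thm:main} there are $B_n\to B_*$ with $\Theta(B_n)=n+\frac12+o(1)$, a solution $\gamma$ of~\eqref{eq:main} at $B=B_n$, and a positive solution $\xi$ of $\omega\xi'=F_\phi(\gamma,\tau)\xi$, such that, with $\hat\xi=e^{-S(B_n)/\omega}\xi$,
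\begin{gather}
\gamma(\tau_*)=\phi^-(\tau_*)+O(\omega),\qquad
\gamma(\tau_*+2\pi)=\phi^+(\tau_*)+2\pi n+O(\omega),\label{eq:g1}\\
\hat\xi(\tau_*)\to G_-,\qquad \hat\xi(\tau_*+2\pi)\to G_+,\label{eq:g2}\\
\int_{\tau_*}^{\tau_*+2\pi}\frac{F_B(\gamma,\tau)}{\xi}\,d\tau\to N'(B_*),\label{eq:g3}\\
\hat\xi(\tau)\le C\big(e^{-c(\tau-\tau_*)/\omega}+e^{-c(\tau_*+2\pi-\tau)/\omega}\big)
\quad\text{on }[\tau_*,\tau_*+2\pi].\label{eq:g4}
\end{gather}
\end{proposition}

By~\eqref{eq:g2} the multiplier of this arc has a finite nonzero limit. This is the reason for placing the section at $\tau_*$.

\subsection{The return map}

Fix $\delta$ and let $\phi$ be a solution at $B=B_n+\delta w$. Put $v=(\phi-\gamma)/\hat\xi$. Taylor's formula gives
\begin{equation}\label{eq:v}
v'=\frac{\delta\,F_B(\gamma,\tau)}{N'(B_*)\,\xi}+O\Big(\frac{\hat\xi\,v^2}{\omega}\Big)+O\Big(\frac w\xi\Big).
\end{equation}
Take $L$ large and consider the interval from $t_0=\tau_*+L\omega$ to $t_1=\tau_*+2\pi-L\omega$. On the two omitted end intervals $1/\xi$ is exponentially small. So by~\eqref{eq:g3} the first term of~\eqref{eq:v} integrates to $\delta+o(1)$. The last term integrates to $O(w)$, because $F_B$ is bounded below. By~\eqref{eq:g4} the integral of $\hat\xi/\omega$ is $O(e^{-cL})$. If $v(t_0)$ is bounded and $L$ is large enough, a continuity argument shows that $v$ stays bounded, and
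\begin{equation}\label{eq:shift}
v(t_1)=v(t_0)+\delta+O(e^{-cL})+o(1).
\end{equation}

On each end interval the flow converges to the time-$L$ map $\Phi^L$ of the frozen field $f$. If $\phi(\tau_*)=\phi_0\in(\phi^+-2\pi,\phi^+)$, then~\eqref{eq:g1} and~\eqref{eq:g2} give
\begin{gather*}
v(t_0)=e^{\lambda_-L}\big(\Phi^L(\phi_0)-\phi^-\big)/G_-+o(1),\\
\phi(\tau_*+2\pi)-2\pi n=\Phi^L\big(\phi^++e^{-\lambda_+L}G_+v(t_1)\big)+o(1).
\end{gather*}
As $L\to\infty$ we have $e^{\lambda_-L}(\Phi^L(\phi_0)-\phi^-)\to\zeta_-(\phi_0)$ and $\Phi^L(\phi^++e^{-\lambda_+L}z)\to\zeta_+^{-1}(z)$, locally uniformly. Let first $\omega\to0$ and then $L\to\infty$. The lifted return map $P$ satisfies
\begin{equation}\label{eq:limit}
P(\phi_0)-2\pi n\to H_\delta(\phi_0),\qquad
\frac{\zeta_+(H_\delta(\phi_0))}{G_+}=\delta+\frac{\zeta_-(\phi_0)}{G_-}.
\end{equation}
The map $H_\delta$ extends to a lift of a circle homeomorphism. The maps $P$ are monotone and the limit is continuous, so the convergence is uniform.

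By~\eqref{eq:c}, in the coordinate $x=\zeta_+/G_+$ the map $H_\delta$ is $h_\delta$. It sends a point of $[\phi^-,\phi^-+2\pi)$ to the next sheet of the covering exactly when $x\in[0,\infty)$. Its rotation number is therefore $R(\delta)$.

\subsection{Proof of Theorem~\ref{thm:main}}

The rotation number is continuous under uniform convergence of lifts. This gives (i) for each $\delta$, and monotonicity in $\delta$ makes the convergence locally uniform.

For a fraction $p/q$ with $q\ge2$, let $m_-(\delta)$ and $m_+(\delta)$ be the minimum and the maximum over $\phi$ of $H_\delta^q(\phi)-\phi-2\pi p$. We write the integers as $0/2$ and $2/2$. Then $R=p/q$ if and only if $m_-\le0\le m_+$, and the same criterion applies to $P-2\pi n$.

The value $H_\delta(\phi)$ increases strictly with $\delta$, except at $x=0$, where it is constant. Since $h_\delta^2(0)=\delta$, the iterate $H_\delta^q$ increases strictly at every point. Thus $m_\pm$ are continuous and strictly increasing, and their zeros are limits of the corresponding zeros for $P$. These zeros are the endpoints of the steps. This proves (iii), and with Theorem~\ref{thm:stairs}(a) it proves (ii). \qed

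\subsection{Proof of Theorem~\ref{thm:stairs}}

Continuity and monotonicity of $R$ follow from those of $H_\delta$. We have $R=1$ exactly when $h_\delta$ has a positive fixed point, that is, when $\delta=x+c_>x^{-\kappa}$ for some $x>0$. The minimum of the right side is $\delta_>$. Negative fixed points give the other edge, which proves (a).

If $\kappa=1$ and $c_<=c_>=c$, then $h_\delta$ is a M\"obius map with normalized trace $\delta/\sqrt c$. This gives the arccosine. Conversely, suppose that $R^{-1}(p/q)$ is a single point, with $p/q\in(0,1)$ in lowest terms. There $m_-=m_+=0$, so $h_\delta^q$ is the identity. The orbit of $0$ visits $0$ and $\infty$ once per period, so $h_\delta^{q-2}$ is a local diffeomorphism at $\delta$. Hence $h_\delta^2$ is a local diffeomorphism at $0$. But
\begin{equation}\label{eq:crit}
h_\delta^2(x)-\delta\sim\begin{cases}c_<c_>^{-\kappa}\,x^{\kappa^2},&x\to0^+,\\ -c_>c_<^{-\kappa}\,|x|^{\kappa^2},&x\to0^-.\end{cases}
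\end{equation}
This forces $\kappa=1$ and $c_<=c_>$, which proves (b).

Formula~\eqref{eq:crit} also shows that for $\kappa\ne1$ either $h_\delta$ or its inverse is a critical circle map, although every $P$ is a diffeomorphism. This is the source of (c), which is proved in Appendix~\ref{app:complete}. \qed

\section{More lenses}\label{sec:many}

Now assume (H) with any number of lenses. Choose a well $W=(\tau_R,\tau_L+2\pi)$, normalized so that $F>0$ on it. The other wells $W_j$ lie in $(\tau_L,\tau_R)$. Define their phases $\Theta_j$ by~\eqref{eq:Theta}, with any lifts of the fold points. Let $a_j^{\rm in}$ and $a_j^{\rm out}$ be the values of $|F_{\phi\phi}|/2$ at the folds where $W_j$ begins and ends. The integrals in~\eqref{eq:S} and~\eqref{eq:G} now run over the lenses only.

\begin{theorem}\label{thm:many}
Let $\omega\to0$ and $B_0\to B_*$ in such a way that $W$ is resonant and the other wells are detuned:
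\begin{equation*}
\Theta(B_0)\in\mathbb Z+\tfrac12,\qquad 4\cos^2\pi\Theta_j(B_0)\to\nu_j>0 .
\end{equation*}
Multiply $G_-$ by $\nu_ja_j^{\rm out}/a_j^{\rm in}$ for each $W_j$ after $\tau_*$, and multiply $G_+$ by $\nu_ja_j^{\rm in}/a_j^{\rm out}$ for each $W_j$ before $\tau_*$. Then {\rm(i)--(iii)} of Theorem~\ref{thm:main} hold, for suitable integers $n$ and $B_n=B_0+o(\omega)$, in each of the following cases.
\begin{enumerate}
\item[\rm(a)] The time $\tau_*$ is interior to a lens. Then $\kappa$ and $c_\gtrless$ are defined as before.
\item[\rm(b)] For all $B$ near $B_*$, the balance~\eqref{eq:S} holds on a well $W_i$. Then $\kappa=1$ and
\begin{equation*}
c_<=c_>=\big(\nu_i\,a_i^{\rm in}a_i^{\rm out}g_+g_-\big)^{-1},
\end{equation*}
where $g_\pm$ is $G_\pm$ with the factor $\lambda_\pm(\tau_*)$ omitted.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:many}. Case (a) is the generic one, and case (b) arises from symmetry.

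\section{Josephson junction}\label{sec:JJ}

An overdamped junction with current-phase relation $I$ has
\begin{equation*}
F=E(\tau)-I(\phi),\qquad E=B+A\cos\tau,\qquad A>0 .
\end{equation*}
Suppose that $I$ has exactly two critical points, both nondegenerate. Then (H) holds with one lens if $\min I<B-A<\max I<B+A$. It holds with two lenses if $B-A<\min I$ and $B+A>\max I$. These are the regimes SFP and 2FP of~\cite{Duck}. Here $F_{\phi\tau}=0$, so the exponentials in~\eqref{eq:G} disappear. Also $\Gamma=0$, because $\theta$ is even about the middle of the well.

\subsection{One harmonic}

For $I=\sin\phi$ we have $\lambda_\pm=\lambda=\sqrt{1-E^2}$, $a_L=a_R=1/2$ and $|\zeta_+\zeta_-|=4\lambda^2$. With one lens this gives $c_\gtrless=1/(4\pi^2)$ and $\delta_\gtrless=1/\pi$. The gap between consecutive Shapiro steps is
\begin{equation}\label{eq:RSJ}
\Delta B\sim\frac{4\omega\,e^{-S_{\rm inst}/\omega}}{\int_WE\,(E^2-1)^{-1/2}\,d\tau},\qquad
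S_{\rm inst}=\frac12\int_{\rm lens}\sqrt{1-E^2}\,d\tau .
\end{equation}
With two lenses, the lenses mirror each other and Theorem~\ref{thm:many}(b) applies. The numerator of~\eqref{eq:RSJ} becomes $2\omega e^{-2S_{\rm inst}/\omega}/|\cos\pi\Theta_1|$, where $\Theta_1$ is the phase of the detuned well. These are the band widths expected from linear WKB theory. Both exponents agree with those stated for the canard explosion in~\cite{Duck}.

\subsection{Two harmonics}

Let $I=\sin\phi+\mu\sin2\phi$ with $0<|\mu|<1/2$. The derivative $I'$ is a quadratic polynomial in $\cos\phi$ that takes opposite signs at $\cos\phi=\pm1$. So $I$ has exactly two critical points, both nondegenerate.

Write $\phi^\pm=m\pm d$ with $0<d<\pi$. The equation $I(\phi^+)=I(\phi^-)$ reads $\cos m=-2\mu\cos2m\cos d$. Substituting it, we find
\begin{equation*}
\lambda_--\lambda_+=I'(\phi^-)+I'(\phi^+)=-4\mu\cos2m\,\sin^2d .
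\end{equation*}
This never vanishes, since $\cos2m=0$ would force $\cos m=0$. Thus $\lambda_--\lambda_+$ has one sign for all $E\in(\min I,\max I)$. With two mirror lenses, it follows that the balance time is interior to a lens. In both regimes $\kappa\ne1$. Hence \emph{an arbitrarily weak second harmonic turns the limiting gap into a complete devil's staircase}. Table~\ref{tab:bag} collects the four cases.

\begin{table}[h]
\begin{tabular}{l|l|c|c|l}
$I(\phi)$ & lenses & action & $\kappa$ & profile of $\rho$\\ \hline
one harmonic & one & $S_{\rm inst}$ & $1$ & arccosine\\
one harmonic & two, detuned & $2S_{\rm inst}$ & $1$ & arccosine\\
two harmonics & one & Eq.~\eqref{eq:S} & $\ne1$ & complete staircase\\
two harmonics & two, detuned & Eq.~\eqref{eq:S} & $\ne1$ & complete staircase
\end{tabular}
\caption{Canard windows of the overdamped junction as $\omega\to0$.}
\label{tab:bag}
\end{table}

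\section{Discussion and conclusion}

The instanton rule is the symmetric case of a balance law that needs no Schr\"odinger equation. The linear equation survives only at the folds, where the Airy functions fix the Maslov index and the constants in $G_\pm$. The nonlinearity enters the limit map through a single jump between the branches, made at the balance time. That jump produces the exponent $\kappa$ and with it the fractional steps.

Our errors are $o(1)$, and we give no rate of convergence. We do not treat two wells that resonate simultaneously, as they do near the constrictions, or frozen fields with more than two zeros. We also make no claim about completeness of the staircase when $\kappa=1$ and $c_<\ne c_>$.

\appendix

\section{Lens, well and fold}\label{app:fold}

Throughout, $s$ is the distance from $\tau$ to the nearest fold time, and $\xi$ is a positive solution of the variational equation along the solution considered. All estimates are uniform for $B$ near $B_*$. The changes $(\phi,\tau)\to(-\phi,-\tau)$ and $\phi\to-\phi$ preserve the form of the equation. The first exchanges the two branches, and the second changes the sign of $F$. So it suffices to treat one type of branch, of well and of fold.

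\subsection{Lens}

Put $\lambda=\lambda_-$. Near a fold, $\phi^-$ and $\lambda$ are smooth functions of $s^{1/2}$, and $\lambda\asymp s^{1/2}$. Hence $u_1=-(\phi^-)'/\lambda$ satisfies $u_1=O(s^{-1})$ and $u_1'=O(s^{-2})$. We say that a solution \emph{follows} the attracting branch if, for some fixed $K$,
\begin{equation}\label{eq:funnel}
|r|\le K\omega^2s^{-5/2},\qquad r=\phi-\phi^--\omega u_1 .
\end{equation}

\begin{lemma}\label{lem:lens}
For every large $K$ there is $L_0$ such that~\eqref{eq:funnel} persists forward in time in the zone $s\ge L_0\omega^{2/3}$ of the lens. Along such a solution,
\begin{equation}\label{eq:lens}
(\ln\xi)'=-\frac\lambda\omega+\frac{\lambda'}{\lambda}+\frac{F_{\phi\tau}(\phi^-,\tau)}{\lambda}+O(\omega s^{-5/2}).
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula gives $\omega r'=-\lambda r+O(r^2+\omega^2s^{-2})$. On the boundary of~\eqref{eq:funnel}, measure all terms in units of $\omega^2s^{-2}$. The restoring term is at least $cK$. The remainder is $O(1+K^2L_0^{-3})$, and the motion of the boundary contributes $O(KL_0^{-3/2})$. Choosing first $K$ and then $L_0$ gives the invariance.

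Next, $F_\phi(\phi,\tau)/\omega=-\lambda/\omega+F_{\phi\phi}u_1+O(\omega s^{-5/2})$. Differentiating $\lambda=-F_\phi(\phi^-,\tau)$ gives $F_{\phi\phi}u_1=(\lambda'+F_{\phi\tau})/\lambda$.
\end{proof}

\subsection{Well}

\begin{lemma}\label{lem:well}
Near the ends of a well, $\langle\theta_\tau\rangle=O(s^{-1/2}|\ln s|)$. Along any solution, in the zone $s\ge L\omega^{2/3}$ of the well, each of the quantities
\begin{equation*}
\theta-\int^\tau\Big(\frac1{\omega T}+\langle\theta_\tau\rangle\Big),\qquad
\ln\frac{\xi}{FT},\qquad
\int^\tau\Big(\frac{F_B}{FT}-\Big\langle\frac{F_B}{FT}\Big\rangle\Big)
\end{equation*}
varies by $O(L^{-3/2})$.
\end{lemma}

\begin{proof}
Put $x=\phi-\chi(\tau)\in[-\pi,\pi]$ and $\varrho=(x^2+s)^{1/2}$. Then $F\asymp\varrho^2$ and $T\asymp s^{-1/2}$. Each $\tau$-derivative of $1/F$ or $T^{\pm1}$ costs at most a factor $C/s$. We have
\begin{equation*}
\theta_\tau=-\frac1T\int_0^x\frac{F_\tau}{F^2}\,dx-\frac{T'}{T^2}\int_0^x\frac{dx}F-\frac{\chi'}{T\,F(\chi,\tau)} .
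\end{equation*}
Near $\tau_R$ let $F_0=ax^2+bs$, where $a=F_{\phi\phi}/2$ and $b=F_\tau$ at the fold. Then $1/F=1/F_0+O(\varrho^{-1})$ and $F_\tau/F^2=b/F_0^2+O(\varrho^{-3})$. So $\theta_\tau$ is an odd function of $x$ of size $O(1/s)$, plus $O(s^{-1/2}|\ln s|)$. The weight $1/(TF)$ is even up to an error of total mass $O(s^{1/2}|\ln s|)$. This proves the first claim.

Now let $g$ be periodic in $\phi$, with $g=O(s^{-1})$ and $g_\tau=O(s^{-2})$. The function $U=\int_0^\phi(g-\langle g\rangle)\,d\phi/F$ is periodic, with $U=O(s^{-3/2})$ and $U_\tau=O(s^{-5/2})$. Along a solution,
\begin{equation*}
g-\langle g\rangle=\omega\,\frac{dU}{d\tau}-\omega U_\tau .
\end{equation*}
Hence the integral of $g-\langle g\rangle$ over any interval in the zone is $O(L^{-3/2})$.

Apply this to $g=\theta_\tau$, $F_\tau/F$ and $F_B/(FT)$. The claims follow from the identities $d\theta/d\tau=1/(\omega T)+\theta_\tau$, $(\ln(\xi/F))'=-F_\tau/F$ and $\langle F_\tau/F\rangle=-T'/T$.
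\end{proof}

\subsection{Fold}

The Airy approximation of a single passage through a fold is classical~\cite{MR,KS}. On the circle the solution comes back to the fold region many times, and we must carry $\xi$ through these returns.

Consider the fold at $\tau_R$, with $a=F_{\phi\phi}/2>0$ and $b=F_\tau>0$. At the midpoint $\tau_m$ of the well, normalize $\xi=FT$ and define the \emph{offset} of a solution by
\begin{equation*}
\beta=\theta(\phi(\tau_m),\tau_m)-\int_{\tau_R}^{\tau_m}\Big(\frac1{\omega T}+\langle\theta_\tau\rangle\Big)d\tau+\frac14 .
\end{equation*}
On the lens put
\begin{equation*}
\Xi_\pm(\tau)=\frac{2\pi\lambda_\pm(\tau)}{a}\exp\Big\{\mp\int_\tau^{\tau_R}\Big(\frac{\lambda_\pm}{\omega}-\frac{F_{\phi\tau}(\phi^\pm,\tau')}{\lambda_\pm}\Big)d\tau'\Big\}.
\end{equation*}
We write $\approx$ for equality up to a factor $1+O(L^{-3/2})+o(1)$ in the zone $s\ge L\omega^{2/3}$, for each large fixed $L$.

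\begin{lemma}\label{lem:fold}
{\rm(a)} If a solution follows the attracting branch towards the fold, then $\beta\to0$, and $\xi\approx\Xi_-$ along that branch.

{\rm(b)} If $4\sin^2\pi\beta\to\nu>0$, then in backward time the solution follows the repelling branch across the lens, and $\xi\approx\Xi_+/\nu$.

In both cases $c\,\omega^{1/3}\le\xi\le C\omega^{-1/3}$ for $|\tau-\tau_R|\le L\omega^{2/3}$, with constants depending on $L$.
\end{lemma}

\begin{proof}
\emph{The trajectory.} Put $\varepsilon=(ab\omega)^{1/3}$, $\sigma=\varepsilon(\tau-\tau_R)/\omega$ and $x=\phi-\phi_R$. Define an angle $\alpha$ on the whole circle by $\tan\alpha=(2a/\varepsilon)\tan(x/2)$, lifted so that $\alpha=0$ at $x=0$. Then
\begin{equation*}
\frac{d\alpha}{d\sigma}=\frac{aF}{\varepsilon^2\cos^2(x/2)+4a^2\sin^2(x/2)} .
\end{equation*}
For bounded $\sigma$ we have $F=F|_{\tau_R}+O(\varepsilon^2)$, and $F|_{\tau_R}\asymp\sin^2(x/2)$. So the right side is bounded, and near $\cos\alpha=0$ it is bounded below by a positive constant. Away from $\cos\alpha=0$ it converges locally uniformly to $\sin^2\alpha+\sigma\cos^2\alpha$.

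By the Arzel\`a--Ascoli theorem, $\alpha$ modulo $\pi$ converges along subsequences, locally uniformly in $\sigma$. It suffices to prove the lemma along these subsequences. On a bounded interval, the time spent within $\eta$ of $\cos\alpha=0$ is $O(\eta)$. So the limit solves the limit equation, and $X=\tan\alpha$ obeys $X'=X^2+\sigma$. Therefore, for some $\beta_0$,
\begin{equation*}
X=-\psi'/\psi,\qquad \psi=\cos(\pi\beta_0)\Ai(-\sigma)+\sin(\pi\beta_0)\Bi(-\sigma).
\end{equation*}

\emph{The offset.} At $\sigma=L$ we have $\varepsilon T\to\pi/\sqrt L$ and $\int_{\tau_R}^\tau d\tau/(\omega T)\to2L^{3/2}/(3\pi)$. Also $\pi\theta$ tends to the continuous branch of $\arctan(X/\sqrt L)$. The Airy asymptotics give
\begin{gather*}
\arctan(X/\sqrt L)=\tfrac23L^{3/2}-\tfrac\pi4+\pi\beta_0+O(L^{-3/2})\pmod\pi,\\
\psi'^2+L\psi^2=\pi^{-1}\sqrt L\,\big(1+O(L^{-3/2})\big).
\end{gather*}
By Lemma~\ref{lem:well}, letting $L\to\infty$, we obtain $\beta\to\beta_0$ modulo $1$.

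In case (a), \eqref{eq:funnel} gives $X\sim-\sqrt{-\sigma}$ as $\sigma\to-\infty$, which selects $\psi=\Ai(-\sigma)$. The $k$th pole of $X$ has $\theta=k-\frac12$, and it lies at $\frac23\sigma^{3/2}=\pi(k-\frac14)+O(1/k)$. This fixes the integer part, so $\beta\to0$.

\emph{The multiplier.} Where $\psi\ne0$ we have $d\ln\xi/d\sigma=F_\phi/\varepsilon\to2X$. So $\xi\psi^2$ is asymptotically constant between consecutive zeros of $\psi$. Near a zero we have $F\ge c\varepsilon^2$, so $d\ln(\xi/F)/d\sigma=-\omega F_\tau/(\varepsilon F)$ is bounded. Thus $\xi/F$ changes by a factor $1+O(\eta)$ across an $\eta$-neighbourhood of the zero. At both ends of this neighbourhood,
\begin{equation*}
aF\psi^2/\varepsilon^2\to\psi'^2+\sigma\psi^2,
\end{equation*}
and the limit is continuous and positive at the zero. Hence $\xi\psi^2$ has the same asymptotic value on both sides.

We find this value at $\sigma=L$, where $\xi\approx FT$ by Lemma~\ref{lem:well}. Letting $L\to\infty$ gives
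\begin{equation}\label{eq:inner}
\xi\sim\frac{\varepsilon}{a\psi^2}\qquad\text{wherever }\psi\ne0 .
\end{equation}
Near the zeros of $\psi$ we have $\xi\asymp F/\varepsilon$. This proves the two-sided bound on $\xi$.

\emph{Matching with the lens.} At $\sigma=-L$ we have $\Xi_\pm\sim(4\pi\varepsilon\sqrt L/a)\,e^{\mp4L^{3/2}/3}$. Up to factors $1+O(L^{-3/2})$,
\begin{equation*}
\Ai(L)^2=\frac{e^{-4L^{3/2}/3}}{4\pi\sqrt L},\qquad \Bi(L)^2=\frac{e^{4L^{3/2}/3}}{\pi\sqrt L}.
\end{equation*}
With~\eqref{eq:inner}, this gives both formulas for $\xi$ at $\sigma=-L$. In case (a), \eqref{eq:lens} carries the formula along the lens. In case (b) we have $X(-L)=\sqrt L-1/(4L)+O(L^{-5/2})$, which is condition~\eqref{eq:funnel} for the repelling branch. So Lemma~\ref{lem:lens} applies in backward time.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:grand}}

Let $\gamma_-$ be the solution with $r=0$ at $\tau_*$. Let $\gamma_+$ be its analogue on the repelling branch at $\tau_*+2\pi$. Both depend continuously on $B$. Lemma~\ref{lem:fold}(a) and its mirror image show that, at the middle of the well,
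\begin{equation}\label{eq:mismatch}
\theta(\gamma_-)-\theta(\gamma_+)=\Theta(B)-\tfrac12+o(1).
\end{equation}
Since $N'>0$ and $\Gamma$ is continuous, there is $B_0\to B_*$ with $\Theta(B_0)=n+\frac12$. By the intermediate value theorem, the left side of~\eqref{eq:mismatch} equals $n$ at some $B_n=B_0+o(\omega)$. There $\gamma:=\gamma_-=\gamma_++2\pi n$, which gives~\eqref{eq:g1}.

Normalize $\xi=FT$ at the middle of the well. Lemma~\ref{lem:fold}(a), applied at both folds, gives~\eqref{eq:g2}. We have $\int_{\tau_*}^\tau\lambda_-\ge c(\tau-\tau_*)$ on $[\tau_*,\tau_R]$, and the mirror bound on the repelling arc. In the fold zones and in the well, $\xi=O(\omega^{-1/3})$. Together these give~\eqref{eq:g4}.

On the two arcs in the lens $\xi\ge c\,s^{1/2}e^{cs^{3/2}/\omega}$, and in the fold zones $\xi\ge c\,\omega^{1/3}$. So these parts contribute $O(\omega^{1/3})$ to the integral in~\eqref{eq:g3}. In the rest of the well $\xi\approx FT$. Lemma~\ref{lem:well} and~\eqref{eq:Nprime} show that this part contributes $N'(B_*)+O(L^{-3/2})+o(1)$. Letting $L\to\infty$ proves~\eqref{eq:g3}. \qed

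\section{Detuned wells}\label{app:many}

Here we prove Theorem~\ref{thm:many}. Consider a solution that enters $W_j$ along the attracting branch. By Lemmas~\ref{lem:well} and~\ref{lem:fold}(a), its offset with respect to the far fold is $\pm(\Theta_j-\frac12)+o(1)$ modulo $1$. The mirror image of Lemma~\ref{lem:fold}(b) applies with $\nu=\nu_j$, so the solution follows the attracting branch of the next lens.

On each lens $\xi$ is asymptotically a constant multiple of $\lambda_-\exp\{-\int^\tau(\lambda_-/\omega-F_{\phi\tau}/\lambda_-)\}$, with the wells left out of the integral. By the two parts of Lemma~\ref{lem:fold}, the constant before $W_j$ is $\nu_ja_j^{\rm out}/a_j^{\rm in}$ times the constant after it. This is the stated factor in $G_-$. Time reversal gives the factor in $G_+$.

\emph{Case (a).} The wells $W_j$ stay detuned for $|B-B_0|\le\eta\omega$ with $\eta$ small. So~\eqref{eq:mismatch} holds in $W$ up to an integer, and it gives $B_n=B_0+o(\omega)$ and $\gamma$ as before. A piece of a lens separates each $W_j$ from $W$ and from $\tau_*$. Hence both $\hat\xi$ and $1/\xi$ are exponentially small on $W_j$ and in its fold zones. Thus \eqref{eq:g1}--\eqref{eq:g4} hold with the new $G_\pm$, and Sec.~\ref{sec:proof} applies without change.

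\emph{Case (b).} Put the section at the middle of $W_i$, with coordinate $\theta$. Let $\theta_a$ be the angle of the solutions that come from the preceding attracting branch. Let $\theta_r$ be the angle of those that go to the next repelling branch. Along a subsequence both converge, and we replace them by their limits, with $\theta_a<\theta_r<\theta_a+1$. Then $4\sin^2\pi(\theta_a-\theta_r)=\nu_i$.

Construct $\gamma$ as in case (a), starting at $\theta_a$ and ending at $\theta_r+n$. Fix $t_0$ in the lens after $W_i$, and $t_1$ in the lens before $W_i+2\pi$. On $[t_0,t_1]$ the function $\hat\xi$ is exponentially small, so~\eqref{eq:v} gives $v(t_1)=v(t_0)+\delta+o(1)$.

Before $t_0$, the function $1/\xi$ is exponentially small and $\hat\xi=O(\omega^{-1/3})$. So~\eqref{eq:v} gives $v(t_0)=o(1)$ for the solution that starts at $\theta_a$. For a starting angle $\theta\ne\theta_r$ modulo $1$, Lemma~\ref{lem:fold}(b) gives, locally uniformly,
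\begin{equation*}
\frac{\partial v(t_0)}{\partial\theta}\to\frac{2\pi}{a_i^{\rm out}g_-}\cdot\frac1{4\sin^2\pi(\theta-\theta_r)} .
\end{equation*}
Integrate in $\theta$, and argue in the same way at the other end. We obtain~\eqref{eq:limit}, with $\zeta_-/G_-$ and $\zeta_+/G_+$ replaced by
\begin{equation*}
\frac{\cot\pi(\theta_a-\theta_r)-\cot\pi(\theta-\theta_r)}{2a_i^{\rm out}g_-}
\quad\text{and}\quad
\frac{\cot\pi(\theta_r-\theta_a)-\cot\pi(\theta-\theta_a)}{2a_i^{\rm in}g_+}.
\end{equation*}
The product of these two charts is $-1/(\nu_ia_i^{\rm in}a_i^{\rm out}g_+g_-)$. So the limit map is $h_\delta$ with the stated constants, whichever subsequence was chosen. \qed

\section{The staircase is complete}\label{app:complete}

Completeness for smooth families of critical circle maps is \'Swi\k{a}tek's theorem~\cite{Swiatek}. Our maps have asymmetric singularities of non-integer order, and $h_\delta(0)$ does not move with $\delta$, so we give a direct proof of Theorem~\ref{thm:stairs}(c). Step 1 is the standard shortest-interval argument for the real bounds of Herman and \'Swi\k{a}tek; see~\cite{dFdM}. For the combinatorics of circle maps and the cross-ratio inequality, see~\cite{dMvS}.

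The inverse of $h_\delta$ is conjugate by a translation to a map of the form~\eqref{eq:h} with parameters $-\delta$ and $1/\kappa$. So we may assume $\kappa>1$. Then the Schwarzian derivative $(1-\kappa^2)/(2x^2)$ is negative.

Fix $\delta$ with $R(\delta)$ irrational. Put $h=h_\delta$ and $x_j=h^j(0)$, and let $q_k$ be the denominators of the convergents of $R(\delta)$. Every orbit is ordered like an orbit of the rotation. Lengths of arcs are measured in the angular metric of the projective line, and constants do not depend on $k$. By the Lebesgue density theorem, it suffices to show that $\delta$ is not a density point of the set of irrational parameters.

\emph{Step 1: real bounds.} For three consecutive arcs with endpoints $y_1,\dots,y_4$, consider the projective cross-ratio
\begin{equation*}
\mathcal B=\frac{|y_3-y_2|\,|y_4-y_1|}{|y_2-y_1|\,|y_4-y_3|}.
\end{equation*}
Suppose that the union of the arcs omits an arc of definite length. Then $\mathcal B\lesssim1$ if and only if the middle arc is at most a bounded multiple of each side arc.

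If the interior of the union avoids $0$ and $\infty$, then $h$ does not decrease $\mathcal B$, because its Schwarzian is negative. Near $0$ and $\infty$, the map $h$ is bi-Lipschitz equivalent to $u\mapsto\sgn(u)|u|^\kappa$, so $h$ and $h^{-1}$ are quasisymmetric. Hence, for any triple, a bound on $\mathcal B$ for its image gives some bound for the triple itself.

Put $q=q_k$ and $J(y)=[y,h^qy]$. The \emph{triple at} $y$ consists of $J(h^{-q}y)$, $J(y)$ and $J(h^qy)$. For large $k$ it omits an arc of definite length, since the semiconjugacy to the rotation is uniformly continuous. Any $q_{k+1}$ consecutive images of $J(y)$ have disjoint interiors. So only boundedly many of $2q_{k+1}$ consecutive images of a triple meet $0$ or $\infty$. A bound on $\mathcal B$ can therefore be pulled back through up to $2q_{k+1}$ steps.

Let $z$ minimize $|J(z)|$. The triple at $z$ has $\mathcal B\lesssim1$. Pulling back by $h^q$ gives $|J(h^{-q}z)|\lesssim|J(z)|$. If $y\in J(h^{-q}z)$, then $J(y)\subset J(h^{-q}z)\cup J(z)$, so by minimality the triple at $y$ has $\mathcal B\lesssim1$. Every orbit enters $J(h^{-q}z)$ within $q_k+q_{k+1}$ steps. Pulling back once more, we obtain
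\begin{equation}\label{eq:real}
|J(y)|\asymp|J(h^qy)|\qquad\text{for all }y .
\end{equation}

\emph{Step 2: bounded distortion.} Put $Q=q_{k+1}$ and let $d$ be the length of $[x_Q,0]$. The points $x_{Q-q}$, $x_Q$, $0$, $x_q$ come in this order. The open arc $U$ from $x_{Q-q}$ to $x_q$ contains no $x_j$ with $0<j<Q$. The points $x_{-Q}$ and $x_{Q+q}$ lie between $0$ and $x_q$. Applying~\eqref{eq:real} for $Q$ and for $q$, we get
\begin{equation*}
|[0,x_q]|\ge|[0,x_{-Q}]|\asymp d,\qquad |[x_{Q-q},x_Q]|\asymp|[x_Q,x_{Q+q}]|\ge d .
\end{equation*}
Since $x_{Q-q}$ lies in $[x_{q_{k-1}},x_Q]$, the arc $[x_{q_{k-1}},0]$ has length at least $(1+c)d$. Thus $d\to0$, and from now on we use the affine coordinate $x$.

For some fixed $\eta>0$, the arc $U$ contains the $3\eta d$-neighbourhood of $[x_Q,0]$. Let $V$ be the $2\eta d$-neighbourhood. For $2\le j\le Q$ put $g_j=h^{j-Q}|_U$. For $2\le j<Q$, the image $g_j(U)$ avoids $0$ and $\infty$. So every $g_j$ is a diffeomorphism with nonnegative Schwarzian, and $(g_j')^{-1/2}$ is positive and concave. It follows that on $V$
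\begin{equation}\label{eq:koebe}
|g_j''/g_j'|\le\frac{2}{\eta d},\qquad \frac1{g_j'}\asymp D_j:=(h^{Q-j})'(x_j).
\end{equation}
The map $h^Q$ sends $[0,x_{-Q}]$ onto $[x_Q,0]$. By~\eqref{eq:crit} and~\eqref{eq:koebe}, this gives $D_2d^{\kappa^2}\asymp d$. Put $M=\sum_{j=2}^QD_j\ge1$.

\emph{Step 3: a locking interval nearby.} Let $y_j$ be the orbit of a small $y_0$ under $h_{\delta+e}=h+e$. Put $z_j=h^{Q-j}(y_j)$ for $2\le j\le Q$, and $z_1=h^{Q-2}(y_2-e)$. Then $z_Q=y_Q$ and
\begin{equation*}
g_j(z_j)=g_j(z_{j-1})+e,\qquad 2\le j\le Q .
\end{equation*}
By~\eqref{eq:crit} and Step 2, $|z_1-x_Q|\lesssim d\,(|y_0|/d)^{\kappa^2}$ when $|y_0|/d$ is small.

While the $z_j$ stay in $V$, they move monotonically in the direction of $e$, by steps comparable to $|e|D_j$. Take $y_0=0$, so that $z_1=x_Q$. By continuity there is $e_1$ with $|e_1|\lesssim d/M$ for which $z_Q=0$.

By~\eqref{eq:koebe}, the $j$th step has derivative $O(D_j)$ in $e$, and derivative $\exp O(|z_j-z_{j-1}|/d)$ in $z_{j-1}$. Products of the latter derivatives are bounded, because the $z_j$ are monotone in $V$. Integrating along the segment from $(x_Q,e_1)$ to $(z_1,e)$ gives
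\begin{equation*}
|y_Q|\le C\big(M|e-e_1|+d\,(|y_0|/d)^{\kappa^2}\big).
\end{equation*}
This is valid as long as the right side is less than $\eta d$, since all $z_j$ lie between $z_1$ and $z_Q$ and so remain in $V$.

Fix $\eta_1\in(0,\eta)$ with $C\eta_1^{\kappa^2-1}\le1/2$. If $|e-e_1|\le\eta_1d/(2CM)$, then $h_{\delta+e}^Q$ maps $[-\eta_1d,\eta_1d]$ into itself, so $R(\delta+e)$ is rational. We have found an interval of rational parameters, of length comparable to $d/M$, within distance $O(d/M)$ of $\delta$. Since $d/M\to0$, the point $\delta$ is not a density point of the irrational parameters. \qed

\end{document}
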